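# Conservative functors to pointed categories: no initial object is needed, and loops suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mantovani and Messora constructed the universal pointed category on a finitely complete category with an initial object. They also determined when such a category has a conservative functor to some pointed, or some homological, category. We remove the initial object from these results. We then show that, for small categories, the homological target can always be the variety of loops, whereas groups do not suffice. Allowing further operations on the loops, we make the functor fully faithful. In particular, every small semi-abelian category embeds fully in a variety of Ω-loops, preserving finite limits and finite colimits.

## 1. Introduction

### Conventions

"Lex" means finitely complete for categories, and finite-limit-preserving for functors. A *regular functor* is a lex functor preserving regular epimorphisms. We use the axiom of choice. Smallness may be read relative to any universe.

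A lex category has *global supports* if every $X\to1$ is a pullback-stable extremal epimorphism. This means that no projection $Y\times X\to Y$ factors through a proper subobject of $Y$. In a regular category it means that every $X\to 1$ is a regular epimorphism.

A lex category is *protomodular* if the following holds for every split epimorphism $E\to T$ with section $s$ and every morphism $Z\to T$: no proper subobject of $E$ contains both $s$ and the projection $Z\times_TE\to E$. In a protomodular category, every reflexive relation is an equivalence relation. A *homological* category is pointed, regular and protomodular. It is *semi-abelian* if it is also Barr-exact with finite coproducts. See [BB] for these notions. A category is *ideally exact* [Ja] if it is Barr-exact and protomodular, has finite coproducts, and $0\to1$ is a regular epimorphism.

A *quasigroup* is a set with a multiplication such that any two of $x,y,z$ determine a unique solution of $xy=z$. A *loop* is a quasigroup with a unit. The variety $\mathbf{Loop}$ is semi-abelian. A *variety of expanded loops* is a one-sorted finitary variety whose terms include the operations of a loop. Such a variety is ideally exact. If all its operations preserve the unit, it is a variety of *Ω-loops*, and it is semi-abelian.

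### Known results

Let $\mathcal A$ be a lex category **with an initial object**. Building on [Ja], Mantovani and Messora [MM] prove the following.

* The functor $-\times0:\mathcal A\to\mathcal A/0$ is the universal lex functor to a pointed lex category (Theorem 1.1).
* $\mathcal A$ has a conservative lex functor to a pointed lex category if and only if $0\to1$ is a pullback-stable extremal epimorphism (Theorem 2.2). They then call $\mathcal A$ *propointed*.
* If $\mathcal A$ is regular, it has a conservative regular functor to *some* homological category if and only if it is propointed and protomodular (Proposition 5.2).

Their target $\mathcal A/0$ depends on $\mathcal A$. When $\mathcal A$ is pointed, it is just $\mathcal A$ again.

Concrete targets come from embedding theorems. A small abelian category has a conservative exact functor to abelian groups (Freyd, Heron, Lubkin [Lu]) and a full exact embedding in a module category (Mitchell [Mi]). Barr [B1, B2] embeds small regular categories fully in presheaf categories, but these targets are not protomodular. Jacqmin proved embedding theorems for regular Mal'tsev categories [J1] and, in the same style, for protomodularity and related properties [J2]. His functors are conservative and regular. His targets are powers of specially constructed categories of many-sorted *partial* algebras.

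### New results

**Theorem A.** *Let $\mathcal A$ be any small lex category. There are a small pointed lex category $\mathcal A_\bullet$ and a lex functor $\eta:\mathcal A\to\mathcal A_\bullet$ such that*
$$-\circ\eta:\mathrm{Lex}(\mathcal A_\bullet,\mathcal X)\to\mathrm{Lex}(\mathcal A,\mathcal X)$$
*is an equivalence for every pointed lex category $\mathcal X$. The following are equivalent:*

1. *$\mathcal A$ has global supports.*
2. *$\mathcal A$ has a conservative lex functor to a pointed lex category.*
3. *$\eta$ is conservative.*
4. *$\mathcal A$ has a conservative lex functor to pointed sets.*

If $\mathcal A$ has an initial object, then $\mathcal A_\bullet\simeq\mathcal A/0$, and (1) says that $\mathcal A$ is propointed. The variant of (2) in [MM] that asks for a right adjoint cannot be extended, because it forces an initial object to exist.

The main results are the next two.

**Theorem B.** *For a small regular category $\mathcal A$, the following are equivalent:*

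1. *$\mathcal A$ is protomodular and has global supports.*
2. *$\mathcal A$ has a conservative lex functor to a pointed protomodular lex category.*
3. *$\mathcal A$ has a conservative regular functor to $\mathbf{Loop}$.*
4. *$\mathcal A$ has a fully faithful regular functor to a variety of expanded loops.*

*If $\mathcal A$ is pointed, the variety in (4) can be taken to be a variety of Ω-loops.*

**Theorem C.** *If $\mathcal A$ is Barr-exact and satisfies these conditions, the functor in (4) can be chosen to preserve all finite colimits that exist in $\mathcal A$.*

*Consequently, a small category is semi-abelian if and only if it is equivalent to a full subcategory of a variety of Ω-loops closed under finite limits and finite colimits. The same holds with "ideally exact" and "expanded loops".*

Thus loops play for homological categories the role that abelian groups play for abelian categories, and Theorem C is a Freyd–Mitchell theorem for semi-abelian categories. This is not evident even for subcategories of varieties: Heyting semilattices form a semi-abelian variety with no loop terms [Jo]. Finite unital rings are an example that satisfies the hypotheses of all three theorems but has no initial object.

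Theorem B is sharp in two respects.

**Theorem D.**

(a) *The semi-abelian category of countable loops has no conservative lex functor to groups, and none to commutative loops.*

(b) *There is a small pointed protomodular lex category with no conservative lex functor to $\mathbf{Loop}$.*

The central new step is Proposition 3. It produces an everywhere defined natural quasigroup operation from protomodularity alone. The construction is a dual form of the free completion of a partial quasigroup (see Evans [Ev]), interleaved with Barr's construction of relatively projective covers [B2].

## 2. The pro-completion

Let $\mathcal A$ be small and lex, and put $\mathcal C=\mathrm{Lex}(\mathcal A,\mathbf{Set})^{\mathrm{op}}$. We regard $\mathcal A$ as a full subcategory of $\mathcal C$, and write $0$ for the initial object of $\mathcal C$. The category $\mathcal C^{\mathrm{op}}$ is locally finitely presentable, and its finitely presentable objects are those of $\mathcal A$. This gives the following standard facts [AR].

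**(P1)** $\mathcal C$ is complete and cocomplete. The inclusion of $\mathcal A$ preserves finite limits and all existing colimits. In $\mathcal C$, cofiltered limits commute with finite colimits.

**(P2)** For $X\in\mathcal A$, the functor $\mathcal C(-,X)$ sends cofiltered limits to colimits. For any set of objects $Z\in\mathcal C$, there is an infinite regular cardinal $\lambda$ such that every $\mathcal C(-,Z)$ sends limits of $\lambda^{\mathrm{op}}$-indexed towers to colimits.

**(P3)** For a finite category $D$, every diagram $D\to\mathcal C$ is a cofiltered limit of diagrams $D\to\mathcal A$.

For (P3), note that $(\mathcal C^D)^{\mathrm{op}}$ has a strong generator of finitely presentable objects: the diagrams freely generated by an object of $\mathcal A^{\mathrm{op}}$ placed at one vertex. These take values in $\mathcal A^{\mathrm{op}}$ because $D$ is finite. Hence so do all finitely presentable diagrams.

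We will use the following consequence of (P2).

**(P4)** Let $Q=\lim Q_i$ be a cofiltered limit and $M\rightarrowtail X$ a monomorphism in $\mathcal A$. If a composite $Q\to Q_i\to X$ factors through $M$, then so does $Q_j\to Q_i\to X$ for some $j\to i$.

For a set $S$ of objects of $\mathcal C$, put
$$G_S=\coprod_{Q\in S}Q\times0 .$$
There is a morphism $G_S\to0$. For each $Q\in S$ there is also a morphism $g_Q:G_S\to Q$. It is the projection on the summand $Q\times0$, and it is $Q'\times0\to0\to Q$ on every other summand.

If $\mathcal A$ is regular, then $\mathcal C$ and the inclusion are regular ([B2]; see also [JJ]). The next lemma collects stability properties of the kind studied in [JJ]. We prove the forms that we need.

**Lemma 1.** *Let $\mathcal A$ be regular.*

(a) *A cofiltered limit of regular epimorphisms, taken in the arrow category of $\mathcal C$, is a regular epimorphism.*

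(b) *Every subobject of $Q\in\mathcal C$ is an intersection of subobjects $x^{-1}M$, where $x:Q\to X$ and $M\rightarrowtail X$ lies in $\mathcal A$. In particular, $\mathcal C$ is well-powered.*

(c) *If $\mathcal A$ has global supports, so does $\mathcal C$.*

(d) *If $\mathcal A$ is protomodular, so is $\mathcal C$.*

(e) *If $\mathcal A$ is protomodular and Barr-exact, every reflexive relation in $\mathcal C$ is a kernel pair.*

*Proof.* (a) Kernel pairs and coequalisers commute with cofiltered limits.

(b) By (P3), write a monomorphism $n:N\to Q$ as a cofiltered limit of morphisms $f_i:N_i\to X_i$ of $\mathcal A$. Let $f_i=m_ie_i$ be the image factorisations, with $m_i:M_i\rightarrowtail X_i$. Then $\lim e_i$ is monic, and it is a regular epimorphism by (a). Hence $n\cong\lim m_i$. This says that $N$ is the intersection of the inverse images of the $M_i$.

(c) Apply (P3) and (a) to $Q\to1$.

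(d) Take a split epimorphism $E\to T$ with section $s$, and a morphism $Z\to T$. Let $M\rightarrowtail X$ lie in $\mathcal A$. Suppose that $x:E\to X$ factors through $M$ after restriction along $s$, and also after restriction along $Z\times_TE\to E$. By (b), it suffices to show that $x$ factors through $M$.

By (P3), the diagram $E\rightleftarrows T\leftarrow Z$ is a cofiltered limit of diagrams $E_i\rightleftarrows T_i\leftarrow Z_i$ of the same kind in $\mathcal A$. By (P2), $x$ comes from some $x_i:E_i\to X$. By (P4), we may assume that the restrictions of $x_i$ to $T_i$ and to $Z_i\times_{T_i}E_i$ factor through $M$. Protomodularity of $\mathcal A$ then gives $x_i^{-1}M=E_i$.

(e) Let $R\rightarrowtail Q\times Q$ be reflexive. Write $Q=\lim X_i$ with $X_i\in\mathcal A$, so that $Q\times Q=\lim (X_i\times X_i)$. By (b) and (P2), $R$ is an intersection of subobjects $(x\times x)^{-1}M$, with $x:Q\to X$ and $M\rightarrowtail X\times X$ in $\mathcal A$.

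Since $R$ is reflexive, $x$ factors through the inverse image $X'$ of $M$ under the diagonal. Replacing $X$ by $X'$ and restricting $M$, we may assume that $M$ is reflexive. Then $M$ is an equivalence relation, so it is the kernel pair of some $h:X\to Y$. Thus $R$ is an intersection of kernel pairs of morphisms $hx$. It is therefore the kernel pair of the induced morphism into the product of their codomains. ∎

Finally, a lex functor $U$ is conservative as soon as it inverts no proper monomorphism. Indeed, if $U$ inverts $f$, then it inverts the diagonal of $f$. So $f$ is monic, and hence invertible.

## 3. Proof of Theorem A

### Construction

Let $\Sigma$ be the class of morphisms of the arrow category $\mathcal A^{\mathbf 2}$ that are pullback squares in $\mathcal A$. It contains the isomorphisms and is closed under composition and pullback. Also, $\sigma\in\Sigma$ and $\sigma\tau\in\Sigma$ imply $\tau\in\Sigma$.

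It follows that the diagonal of any $\sigma\in\Sigma$ lies in $\Sigma$. If $\sigma u=\sigma v$, the equaliser of $u$ and $v$ is a pullback of this diagonal, so it also lies in $\Sigma$. Therefore $\Sigma$ admits a calculus of right fractions. Put
$$\mathcal A_\bullet=\mathcal A^{\mathbf 2}[\Sigma^{-1}].$$
This is the usual presentation of the filtered pseudo-colimit of the slices $\mathcal A/X$.

By [GZ, I.3], $\mathcal A_\bullet$ and the localisation functor $L$ are lex. Every parallel pair in $\mathcal A_\bullet$ is isomorphic to the image of a parallel pair, by taking a common denominator. Hence a functor out of $\mathcal A_\bullet$ is lex exactly when its composite with $L$ is. Define $j:\mathcal A\to\mathcal A^{\mathbf2}$ by $jY=(Y\to1)$, and put $\eta=Lj$.

### Pointedness

Each morphism $\mathrm{id}_Y\to\mathrm{id}_1$ lies in $\Sigma$, so $L(\mathrm{id}_Y)$ is terminal. Every object $f:Y\to X$ of $\mathcal A^{\mathbf 2}$ receives the morphism $(1_Y,f):\mathrm{id}_Y\to f$. So every object of $\mathcal A_\bullet$ receives a morphism from $1$.

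In particular, the equaliser of two morphisms out of $1$ receives a morphism from $1$, and so is all of $1$. Hence $1$ is initial.

### Universal property

The category $\mathrm{Lex}(\mathcal A_\bullet,\mathcal X)$ is isomorphic to the category of lex functors $H:\mathcal A^{\mathbf2}\to\mathcal X$ that invert $\Sigma$. A lex functor $F:\mathcal A\to\mathcal X$ gives such a functor by $\widehat F(f)=\operatorname{Ker}(Ff)$, and $\widehat Fj\cong F$ naturally in $F$.

Conversely, the object $f:Y\to X$ of $\mathcal A^{\mathbf2}$ is, naturally in $f$, the pullback of
$$jY\xrightarrow{\,jf\,}jX\longleftarrow\mathrm{id}_X .$$
Since $H(\mathrm{id}_X)$ is a zero object, we get $H\cong\widehat{Hj}$, naturally in $H$. This proves the universal property.

If $\mathcal A$ has an initial object, pulling back along $0\to X$ is a coreflection $\mathcal A^{\mathbf2}\to\mathcal A/0$. It inverts $\Sigma$, and its counit lies in $\Sigma$. So it induces an equivalence $\mathcal A_\bullet\simeq\mathcal A/0$, under which $\eta$ becomes $-\times0$.

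### The equivalences

The implications (4)⇒(2) and (3)⇒(2) are trivial. For (2)⇒(3), factor the given functor through $\eta$.

(2)⇒(1). Let $U$ be the given functor. Since its target is pointed, $U$ sends each projection $Y\times X\to Y$ to a split epimorphism. If the projection factors through a monomorphism $m$, then $Um$ is invertible, and so is $m$.

(1)⇒(4). Let $G=G_S$ with $S=\operatorname{Ob}\mathcal A$. The morphisms $G\to0\to Y$ make $\mathcal C(G,-)$ a lex functor from $\mathcal A$ to pointed sets. Suppose it inverts $M\rightarrowtail Y$. Then $g_Y$ factors through $M$, and so does the projection $Y\times0\to Y$. Write $0$ as a cofiltered limit of objects $X_i\in\mathcal A$. By (P4), some projection $Y\times X_i\to Y$ factors through $M$. Hence $M=Y$. ∎

## 4. Natural quasigroup operations

We need the following form of Bourn's short five lemma.

**Lemma 2.** *In a regular protomodular category, consider $q:E\to T$, $c:Z\to T$ and $n:N\rightarrowtail E$. Suppose that $qn$ is a regular epimorphism and that the projection $Z\times_TE\to E$ factors through $n$. Then $n$ is invertible.*

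*Proof.* Let $W=N\times_TE$, with projections $w_1$ and $w_2$. Then $w_1$ is split by $(1,n)$, and $w_2$ is a regular epimorphism.

The subobject $w_2^{-1}N$ contains the section $(1,n)$. It also contains the projection $Z\times_TN\times_TE\to W$, which arises by pulling $w_1$ back along $Z\times_TN\to N$. By protomodularity, $w_2^{-1}N=W$. So the regular epimorphism $w_2$ factors through $n$. ∎

Given a set $\mathcal E$ of regular epimorphisms of $\mathcal C$, call an object $P$ *$\mathcal E$-projective* if $\mathcal C(P,e)$ is surjective for every $e\in\mathcal E$.

**Proposition 3.** *Let $\mathcal A$ be small, regular and protomodular. Let $G\in\mathcal C$, and let $\mathcal E$ be a set of regular epimorphisms of $\mathcal C$. There is a regular epimorphism $P\to G$ such that $P$ is $\mathcal E$-projective and the sets $\mathcal C(P,Y)$ carry quasigroup structures natural in $Y\in\mathcal C$.*

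*Proof.* By Lemma 1(d), Lemma 2 applies in $\mathcal C$.

Define a *triad* to be a triple of morphisms $a_1,a_2,a_3:P\to T$ such that
$$[a_i,a_j]:P+P\to T$$
is a regular epimorphism whenever $i\ne j$. For a triad, $\mathcal C(T,Y)$ is a ternary relation on $\mathcal C(P,Y)$ in which any two coordinates belong to *at most* one triple. We shall construct a triad for which all the $[a_i,a_j]$ are invertible.

A morphism of triads $(P',T',a')\to(P,T,a)$ is a pair $\pi:P'\to P$, $\tau:T'\to T$ with $\tau a_i'=a_i\pi$ for all $i$. Call it a *cover* if $\pi$ is a regular epimorphism. In that case $\pi+\pi$ is a regular epimorphism too. We use three constructions.

**Filling.** Let $\{i,j,k\}=\{1,2,3\}$ with $i<j$. Put $T'=P+P$ and $\tau=[a_i,a_j]$, and form the pullback
$$\begin{array}{ccc}
P'&\xrightarrow{\ a_k'\ }&P+P\\
{\scriptstyle\pi}\downarrow&&\downarrow{\scriptstyle\tau}\\
P&\xrightarrow{\ a_k\ }&T .
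\end{array}$$
Set $a_i'=\iota_1\pi$ and $a_j'=\iota_2\pi$, where $\iota_1,\iota_2$ are the coproduct injections. Then $\pi$ is a regular epimorphism, and $\tau a'_l=a_l\pi$ for all $l$.

We check that $a'$ is a triad. First, $[a_i',a_j']=\pi+\pi$ is a regular epimorphism. Next let $l\in\{i,j\}$, and let $n:N\rightarrowtail P+P$ be the image of $[a_l',a_k']$. The composite
$$\tau\,[a_l',a_k']=[a_l,a_k]\,(\pi+\pi)$$
is a regular epimorphism, so $\tau n$ is one. Moreover, the pullback projection $a_k'$ factors through $n$. By Lemma 2, $n$ is invertible. Thus $(\pi,\tau)$ is a cover of triads. We call it the *$(i,j)$-filling*.

**Lifting.** For every $e:Y\to Z$ in $\mathcal E$ and every $g:P\to Z$, pull $e$ back along $g$. Let $\pi:P'\to P$ be the product of all these pullbacks in $\mathcal C/P$. It is the cofiltered limit of the finite subproducts, so it is a regular epimorphism by Lemma 1(a).

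Put $T'=T$ and $a_i'=a_i\pi$. This is a cover of triads, and every $g\pi$ lifts along the corresponding $e$.

**Limits.** A componentwise cofiltered limit of triads is a triad. This follows from $\lim P_\alpha+\lim P_\alpha\cong\lim(P_\alpha+P_\alpha)$ and Lemma 1(a).

Now choose $\lambda$ as in (P2) for the codomains of the members of $\mathcal E$. Define a tower of triads $(P_\alpha,T_\alpha,a^\alpha)$ for $\alpha\le\lambda$ as follows.

* Start with $P_0=T_0=G$ and $a_i^0=1_G$.
* At limit ordinals, take limits.
* To pass from $\alpha$ to $\alpha+1$, apply one of the three fillings or the lifting, according to the residue modulo $4$ of the finite part of $\alpha$.

Each of the four operations occurs cofinally often below $\lambda$. By induction and Lemma 1(a), all transition morphisms $P_\beta\to P_\alpha$ are regular epimorphisms.

Let $(P,T,a)$ be the triad at stage $\lambda$, with projections $\pi_\alpha:P\to P_\alpha$ and $\tau_\alpha:T\to T_\alpha$. Then $\pi_0:P\to G$ is a regular epimorphism.

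Let $e:Y\to Z$ lie in $\mathcal E$. Any $g:P\to Z$ factors through some $P_\alpha$. Increasing $\alpha$, we may assume that the next step is a lifting. So $g$ lifts along $e$, and $P$ is $\mathcal E$-projective.

Fix $i<j$. Whenever the step from $\alpha$ to $\alpha+1$ is the $(i,j)$-filling, we have
$$\tau_{\alpha+1}\,[a_i,a_j]=\pi_\alpha+\pi_\alpha:\ P+P\to P_\alpha+P_\alpha .$$
These $\alpha$ are cofinal, and $P+P=\lim(P_\alpha+P_\alpha)$. So the morphisms on the right are jointly monic. Hence the regular epimorphism $[a_i,a_j]$ is monic, and therefore invertible.

Consequently, in the relation
$$\{(ta_1,ta_2,ta_3)\mid t:T\to Y\}\subseteq\mathcal C(P,Y)^3,$$
any two prescribed coordinates belong to exactly one triple. The relation is therefore the graph of a quasigroup multiplication. It is preserved by postcomposition, so the structure is natural in $Y$. ∎

**Corollary 4.** *Suppose in addition that $\mathcal A$ has global supports. Let $S$ be a set of objects of $\mathcal C$. There is an $\mathcal E$-projective object $P$, admitting a regular epimorphism onto each member of $S$, such that $\mathcal C(P,-)$ lifts to a functor $\mathcal C\to\mathbf{Loop}$.*

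*Proof.* By Lemma 1(c), each projection $Q\times0\to Q$ is a regular epimorphism. Hence so is each $g_Q:G_S\to Q$. Apply Proposition 3 to $G_S$.

The composite $P\to G_S\to0\to Y$ is an element $e\in\mathcal C(P,Y)$ natural in $Y$. Using the quasigroup divisions, form the principal isotope
$$x*y=(x/e)\cdot(e\backslash y).$$
This is again a natural quasigroup multiplication. It has the two-sided unit $e\cdot e$. ∎

## 5. Proof of Theorem C

In this section $\mathcal A$ is small, Barr-exact and protomodular, and has global supports. Let $\mathcal E$ be a set of representatives of the regular epimorphisms of $\mathcal C$ whose domain is a subobject of an object of $\mathcal A$. Such a set exists because $\mathcal C$ is well-powered and regular quotients are determined by their kernel pairs.

The next lemma is a dual Baer criterion. Its argument follows Barr's treatment of effective unions [B3], combined with the description of pushouts in exact Mal'tsev categories in [CKP].

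**Lemma 5.** *Every $\mathcal E$-projective object $P$ is projective with respect to all regular epimorphisms of $\mathcal C$.*

*Proof.* By pullback, it suffices to split an arbitrary regular epimorphism $e:Y\to P$. Consider the subobjects of $Y$ on which $e$ restricts to a regular epimorphism. By Lemma 1(a), they are closed under intersections of chains. By Zorn's lemma there is a minimal one, and we replace $Y$ by it. We show that $e$ is now monic.

Let $Y\to X$ be any morphism with $X\in\mathcal A$, and let $x:Y\to I$ be the regular epimorphism onto its image. Let $J\rightarrowtail I\times P$ be the image of $(x,e)$. The relation $(x\times e)^{-1}J$ on $Y$ contains the kernel pairs of $x$ and of $e$. By Lemma 1(e), it is the kernel pair of a regular epimorphism $q:Y\to Q$. Hence $q=ux=ve$ for some $u:I\to Q$ and $v:P\to Q$, and $u$ is a regular epimorphism.

The subobjects $J$ and $I\times_QP$ have the same inverse image under the regular epimorphism $x\times e$, so they coincide. Thus
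$$(x,e):Y\to I\times_QP$$
is a regular epimorphism.

Up to isomorphism, $u$ belongs to $\mathcal E$. So there is $s:P\to I$ with $us=v$. Pull $(x,e)$ back along the monomorphism $(s,1):P\to I\times_QP$. This gives a subobject of $Y$ on which $e$ is a regular epimorphism and on which $x$ agrees with $se$. By minimality, $x=se$.

So every morphism from $Y$ to an object of $\mathcal A$ factors through $e$. These morphisms are jointly monic by (P3). Hence $e$ is monic, and so invertible. ∎

The rest follows the pattern of Mitchell's proof [Mi].

### Presentations

By Corollary 4 and Lemma 5, there is a projective object $B$ with a regular epimorphism $B\to X$ for each $X\in\mathcal A$. Let $R_X\rightrightarrows B$ be its kernel pair.

Apply the same results again. We obtain a projective object $P$, with regular epimorphisms onto $B$ and onto every $R_X$, such that $\mathcal C(P,-)$ lifts to loops.

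Since $B$ is projective, it is a retract of $P$, and each diagonal $B\to R_X$ lifts to $P$. So every $X\in\mathcal A$ is the coequaliser of a reflexive pair
$$P\rightrightarrows B\to X. \tag{$*$}$$

### The variety

Write $nP$ for the $n$-fold coproduct of $P$, for $n\ge0$. Let $\mathcal V$ be the variety whose algebraic theory has $\mathcal C(P,nP)$ as its set of $n$-ary terms. The functor $\mathcal C(P,-)$ lifts to $K:\mathcal C\to\mathcal V$, with $\omega:P\to nP$ acting by
$$\omega(y_1,\dots,y_n)=[y_1,\dots,y_n]\circ\omega .$$
By construction, $K(nP)$ is the free algebra on the $n$ coproduct injections.

By the Yoneda lemma, the natural loop operations on $\mathcal C(P,-)$ are terms of $\mathcal V$, and they satisfy the loop identities in $\mathcal V$. So $\mathcal V$ is a variety of expanded loops. If $\mathcal A$ is pointed, so is $\mathcal C$, by (P1). Then $\mathcal V$ has exactly one constant term, so it is a variety of Ω-loops.

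The functor $K$ is regular because $P$ is projective. It also preserves coequalisers of reflexive pairs. Indeed, by Lemma 1(e), the image of a reflexive pair is the kernel pair of its coequaliser, and a regular functor preserves images, kernel pairs and regular epimorphisms.

### Full faithfulness

Fix $Y\in\mathcal C$ and consider the map
$$\mathcal C(Z,Y)\to\mathcal V(KZ,KY).$$
It is bijective for $Z=P$, because $KP$ is free on $1_P$. It is therefore bijective for the retract $Z=B$. Both sides turn $(*)$ into an equaliser, so it is bijective for every $Z\in\mathcal A$.

### Finite colimits

For $n\ge0$, consider the comparison
$$KZ_1+\dots+KZ_n\to K(Z_1+\dots+Z_n).$$
It is invertible when all $Z_i=P$. By taking retracts, it is invertible when all $Z_i=B$. A coproduct of presentations $(*)$ is a reflexive coequaliser, which $K$ preserves. So the comparison is invertible whenever all $Z_i$ lie in $\mathcal A$.

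The colimit in $\mathcal C$ of a finite diagram in $\mathcal A$ is a reflexive coequaliser of such finite coproducts. Hence $K$ preserves it. By (P1), the restriction of $K$ to $\mathcal A$ preserves all finite colimits that exist in $\mathcal A$. This proves the first assertion of Theorem C.

Semi-abelian and ideally exact categories have global supports. They also have all finite colimits, since they have finite coproducts and the image of a reflexive pair is an effective equivalence relation. So the embedding above applies, and its image is closed under finite limits and finite colimits.

Conversely, a full subcategory closed under finite limits and finite colimits inherits Barr-exactness and protomodularity. It also inherits the property that $0\to1$ is invertible, or is a regular epimorphism. ∎

## 6. Proof of Theorem B

(4)⇒(3). Compose with the forgetful functor to $\mathbf{Loop}$.

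(3)⇒(2). The category $\mathbf{Loop}$ is pointed and protomodular.

(2)⇒(1). A conservative lex functor reflects protomodularity, directly from the definition. Global supports follow from Theorem A.

(1)⇒(3). Apply Corollary 4, taking $S=\operatorname{Ob}\mathcal A$ and $\mathcal E$ the set of regular epimorphisms of $\mathcal A$. The resulting functor $U=\mathcal C(P,-):\mathcal A\to\mathbf{Loop}$ is regular. If it inverts $M\rightarrowtail X$, then a regular epimorphism $P\to X$ factors through $M$, so $M=X$. Hence $U$ is conservative.

(3)⇒(4). We use the exact completion $\mathcal A\to\mathcal A_{\mathrm{ex}}$ of a regular category (see [La]). It has the following properties.

* It is a fully faithful regular functor to a small Barr-exact category.
* Its image is closed under subobjects.
* Every object of $\mathcal A_{\mathrm{ex}}$ is a regular quotient of an object of $\mathcal A$.
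* Every regular functor from $\mathcal A$ to a Barr-exact category extends, up to isomorphism, to a regular functor on $\mathcal A_{\mathrm{ex}}$.

Extend the given functor $U$ to $\overline U:\mathcal A_{\mathrm{ex}}\to\mathbf{Loop}$. Suppose $\overline U$ inverts $m:M\rightarrowtail Z$. Pull $m$ back along a regular epimorphism $X\to Z$ with $X\in\mathcal A$. The pullback is a monomorphism of $\mathcal A$ inverted by $U$, so it is invertible. Then $X\to Z$ factors through $m$, and $m$ is invertible. Thus $\overline U$ is conservative.

By (3)⇒(1), $\mathcal A_{\mathrm{ex}}$ is protomodular with global supports. Section 5 therefore gives a fully faithful regular functor
$$\mathcal A\to\mathcal A_{\mathrm{ex}}\to\mathcal V .$$

Finally, suppose $\mathcal A$ is pointed. Every object of $\mathcal A_{\mathrm{ex}}$ receives a morphism from an object of $\mathcal A$, and hence one from $1$. This morphism is unique, because the conservative lex functor $\overline U$ is faithful and $\mathbf{Loop}$ is pointed. So $\mathcal A_{\mathrm{ex}}$ is pointed, and $\mathcal V$ is a variety of Ω-loops. ∎

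**Remark.** Proposition 3 does not use global supports. Applying it to each object of $\mathcal A$ separately shows that *every* small regular protomodular category has a conservative regular functor to a power of the variety of (possibly empty) quasigroups.

## 7. Proof of Theorem D

A lex functor between pointed categories preserves zero morphisms, kernels and the canonical injections into products. We use this in both parts.

### (a) Groups and commutative loops do not suffice

Make $X=\mathbb Z^3$ a loop by
$$(k,m,n)(k',m',n')=\bigl(k+(-1)^{mn}k',\ m+m',\ n+n'\bigr).$$
Let $U$ be a lex functor from countable loops to groups or to commutative loops.

We first show that $UX$ is commutative in the group case too. The three coordinate axes $X_1,X_2,X_3$ are subloops isomorphic to $\mathbb Z$, and each coordinate plane is the direct product of its two axes. So the subgroups $UX_i$ commute with one another.

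Each $UX_i$ is abelian, because addition induces a homomorphism $UX_i\times UX_i\to UX_i$ that is the identity on both factors. The projection of $X$ onto the plane $k=0$ is a split epimorphism with kernel $X_1$. Hence $UX=UX_1\cdot UX_2\cdot UX_3$, and this group is abelian.

The map $\sigma(k,m,n)=(-k,-m,-n)$ is an involutive automorphism of $X$ that fixes only the unit. Since $U$ preserves equalisers, $U\sigma$ also fixes only the unit. For $u\in UX$, the element $u\cdot U\sigma(u)$ is fixed, by commutativity. So $U\sigma(u)=u\backslash1$, and every subloop of $UX$ is stable under $U\sigma$.

Let $\varepsilon(n)\in\{0,1\}$ be the parity of $n$. Since
$$\varepsilon(n)+(-1)^{n^2}\varepsilon(n')=\varepsilon(n+n'),$$
the map $n\mapsto(\varepsilon(n),n,n)$ is a homomorphism $\mathbb Z\to X$. Its image $S$ contains $(1,1,1)$ but not $\sigma(1,1,1)$. So $S\cap\sigma^{-1}S\rightarrowtail S$ is a proper monomorphism. It is inverted by $U$, because $US$ is stable under $U\sigma$. Hence $U$ is not conservative.

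### (b) Regularity cannot be dropped

Let $\mathcal B$ be a skeleton of the category of countable algebras with a constant $0$ and binary operations $d,r$ satisfying
$$d(x,x)=0,\qquad d(x,y)=d(x',y)\Rightarrow x=x',\qquad r(z,y)=0\iff\exists x\ \ d(x,y)=z .$$
The morphisms are all homomorphisms. The witness $x$ in the last axiom is unique, so these algebras are closed under equalisers as well as finite products. The algebra $\{0\}$ is a zero object.

The category $\mathcal B$ is protomodular. Let $f:E\to T$ have a section $s$, and let a subobject $M$ contain $s$ and the kernel of $f$. Given $x\in E$, both $y=sf(x)$ and $z=d(x,y)$ lie in $M$, and $r(z,y)=0$. Since $M$ satisfies the axioms, $d(x',y)=z$ for some $x'\in M$. Then $x=x'\in M$.

The free object of $\mathcal B$ on a finite set consists of the terms built from $0$ and the generators using

* formal expressions $d[u,v]$ with $u\ne v$;
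* formal expressions $r[z,v]$, where $z$ is neither $0$ nor of the form $d[u,v]$.

Each operation returns the corresponding formal expression when that is allowed, and $0$ otherwise. The axioms and the universal property follow directly from this description.

Let $F$ be free on $g$, and let $W$ be free on $g_1,g_2$. Define $j_i:F\to W$ by $j_i(g)=g_i$. Define $p_i:W\to F$ by sending $g_i$ to $g$ and the other generator to $0$. We claim that
$$p_1(t)=p_2(t)\ \Longrightarrow\ p_1(t)=0\qquad(t\in W).$$
This is clear for $0$ and the generators. Suppose $t=\omega[t_1,t_2]$ with $\omega\in\{d,r\}$, and $p_1(t)=p_2(t)\ne0$. Then both values are formal expressions, so $p_1(t_l)=p_2(t_l)$ for $l=1,2$. By induction these elements are $0$. This gives $p_1(t)=\omega(0,0)=0$, a contradiction.

Thus the equaliser $e$ of $p_1$ and $p_2$ satisfies $p_1e=0$.

Now let $U:\mathcal B\to\mathbf{Loop}$ be lex, and let $u\in UF$. The element $w=Uj_1(u)\cdot Uj_2(u)$ satisfies $Up_1(w)=u=Up_2(w)$. So $w$ lies in the image of $Ue$, and $u=Up_1(w)=1$. Hence $U$ inverts the non-invertible morphism $F\to0$. ∎
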